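\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Unramified Quaternion Extensions from a Unimodular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

R\'edei and Reichardt \cite{RR} described the unramified cyclic quartic
extensions of a quadratic number field by splitting its discriminant into
two factors. For the quaternion group $H_8$, existence criteria go back to
Koch \cite{Koc}. Lemmermeyer \cite{Lem} proved that a quadratic field has an
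unramified $H_8$-extension normal over $\Q$ exactly when its discriminant
splits into three factors such that the primes dividing any one of them
split in the quadratic field belonging to the other two
(Theorem \ref{T} below).

Lemmermeyer's proof chooses an auxiliary prime by Dirichlet's theorem and
solves three conics. It then treats ramification case by case, with two
lemmas and a further division into cases at the prime $2$. Later Alberts
\cite{Alb} and Klys \cite{Kly} obtained the criterion as a special case of
much more general results. Their proofs rest on the local-global principle
for central embedding problems, that is, on the
Albert--Brauer--Hasse--Noether theorem; Alberts also uses the
Kronecker--Weber theorem to control ramification.

In this note we give a short proof that needs neither Dirichlet's theorem,
nor a local-global principle, nor class field theory. The point is that the
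splitting conditions make one explicit lattice of rank $4$ unimodular, so
that Minkowski's convex body theorem applies. This yields a quaternion $q$
whose Galois conjugates display the required group, and a quadratic twist
removes the ramification by one argument valid for all primes,
including $2$.

The use of this lattice appears to be new; the other ideas have
predecessors. The lattice is modelled on the one in the geometric proof of
Legendre's theorem by Davenport and Hall \cite{DH}, and Lemma \ref{L2} is
classical \cite[Ch.~II]{MH}. The passage from an equivalence of ternary
forms to a quaternion field, and the shape of our generator $\mu$, are due
to Witt \cite{W}; Ledet \cite{Led1,Led2} has constructions of this kind for
the group of order $16$ that occurs here. Twisting away ramification is a
device I know from Tate and Serre \cite[\S 2.1]{Ser}, and it is also used in
\cite{Alb}. The necessity of the conditions is shown with inertia groups as
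in \cite{Lem}, but Lemma \ref{L1} replaces genus theory and the tables of
groups of order $16$. What we need from these sources is proved below.

\section{Preliminaries}

Throughout, $k$ is a quadratic number field with discriminant $d$, and
\emph{unramified} means unramified at all finite primes. A
\emph{discriminant} is the discriminant of a quadratic field, so $1$ is
excluded; a product of coprime discriminants is again a discriminant. The
Kronecker symbol $(D/p)$ equals $+1$ exactly when $p$ splits in
$\Q(\sqrt D\,)$; for $p=2$ this means $D\equiv 1 \bmod 8$. Quadratic
reciprocity says that, for coprime discriminants $D$ and $D'$,
\begin{equation}\label{QR}
 \leg{D}{|D'|}\leg{D'}{|D|}=-1 \iff D<0 \text{ and } D'<0 .
\end{equation}

The group $G=\Gal(\Qb/\Q)$ acts on the right, and homomorphisms of Galois
groups are understood to be continuous. For $t\in\Q^\times$ let
$\chi_t:G\to\{\pm1\}$ be the character of $\Q(\sqrt t\,)$. For each prime
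$p$ fix a decomposition group $Z_p=\Gal(\Qb_p/\Q_p)\subset G$ with inertia
subgroup $T_p$. The quotient $Z_p/T_p\simeq\widehat\Z$ is topologically
generated by the Frobenius. We note:
\begin{itemize}
\item[$(*)$] \emph{Every homomorphism $Z_p\to\{\pm1\}$ agrees on $T_p$ with
some $\chi_{t_p}$ that is unramified at all primes other than $p$.}
\end{itemize}
Indeed, it is the character of some $\Q_p(\sqrt u\,)$. For odd $p$, square
roots of units are unramified, and we can take
$t_p\in\{1,(-1)^{(p-1)/2}p\}$. For $p=2$, the square classes are generated
by $-1,2,5$, and $\Q_2(\sqrt5\,)/\Q_2$ is unramified, so we can take
$t_2\in\{\pm1,\pm2\}$.

Write $H_8=\{\pm1,\pm e_1,\pm e_2,\pm e_3\}$ with $e_j^2=-1$ and
$e_1e_2=e_3=-e_2e_1$. Let $\Gamma=H_8\cup\rho H_8$ be the group of order
$16$ in which $\rho$ is central and $\rho^2=-1$; it is called
$D_4\curlyvee C_4$ in \cite{Lem}. The elements $a_j=\rho e_j$ are pairwise
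anticommuting involutions, and $a_2a_3=-e_1$. Each $\gamma\in\Gamma$ is
uniquely of the form $\pm a_1^{n_1}a_2^{n_2}a_3^{n_3}$ with
$n_j\in\{0,1\}$, and $\eps_j(\gamma)=(-1)^{n_j}$ defines three characters of
$\Gamma$. The following facts are immediate.
\begin{itemize}
\item[(a)] $H_8=\ker\eps_1\eps_2\eps_3$, and the involutions outside $H_8$
are the $\pm a_j$.
\item[(b)] The centraliser of $a_1$ is
$\ker\eps_2\eps_3=\la a_1\ra\times\la e_1\ra$, and $\eps_2(h)=h^2$ for
$h\in\la e_1\ra$. The same holds after a cyclic permutation of the indices.
\end{itemize}

\begin{lemma}\label{L1}
Let $E$ be a group with a subgroup $H\simeq H_8$ of index $2$. If $E$ is
generated by involutions outside $H$, then there is an isomorphism
$E\simeq\Gamma$ taking $H$ to $H_8$.
\end{lemma}

\begin{proof}
Fix an involution $s\notin H$. The involutions outside $H$ are the $sh$ with
$h\in H$ and $shs^{-1}=h^{-1}$. These $h$ generate a subgroup $H'$
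normalised by $s$, so $E=\la s\ra H'$ and $H'=H$. Hence $s$ inverts two
noncommuting elements of $H$, which we may call $e_1$ and $e_2$. Conjugation
by $e_3=e_1e_2$ inverts them too. Therefore $\rho=se_3^{-1}$ centralises
$H$, and $1=s^2=-\rho^2$.
\end{proof}

We write $[c_1,\dots,c_n]$ for the diagonal form with coefficients $c_i$,
and $\sim$ for equivalence over $\Q$. Every nondegenerate isotropic binary
form is equivalent to $[1,-1]$.

\begin{lemma}\label{L2}
Let $B$ be a $\Z$-valued symmetric bilinear form of determinant $\pm1$ on a
lattice $\Lambda$ of rank $n\le4$. Then $B\sim[\pm1,\dots,\pm1]$.
\end{lemma}

\begin{proof}
In real coordinates in which $B$ is diagonal with entries $\pm1$, the
lattice has covolume $1$. The open Euclidean ball of radius $\sqrt2$ has
volume $2\sqrt2$, $2\pi$, $8\sqrt2\pi/3$, $2\pi^2$ for $n=1,2,3,4$, which in
each case exceeds $2^n$. By Minkowski's convex body theorem it contains a
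nonzero $v\in\Lambda$. We may take $v$ primitive, and we have $|B(v,v)|<2$.

If $B(v,v)=\pm1$, put $U=\Z v$. If $B(v,v)=0$, unimodularity gives a
$w\in\Lambda$ with $B(v,w)=1$; put $U=\Z v+\Z w$, so that $B|_U\sim[1,-1]$.
In both cases $\det U=\pm1$. Hence $\Lambda=U\oplus U^\perp$ with
$\det U^\perp=\pm1$, and induction on $n$ finishes the proof.
\end{proof}

\section{Construction of $H_8$-Extensions}

Following \cite{Lem}, we call $d=d_1d_2d_3$ an \emph{$H_8$-factorization} if
the $d_i$ are pairwise coprime discriminants and
\begin{equation}\label{H8}
 \leg{d/d_i}{p}=+1 \qquad\text{for all primes } p\mid d_i \quad (i=1,2,3).
\end{equation}

Suppose first that $M/k$ is an unramified $H_8$-extension and that $M/\Q$ is
normal. The inertia groups in $\Gal(M/\Q)$ meet $\Gal(M/k)$ trivially, so
they have order at most $2$. They generate $\Gal(M/\Q)$, since by
Minkowski's discriminant bound $\Q$ has no proper unramified extension. By
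Lemma \ref{L1} we may identify $\Gal(M/\Q)$ with $\Gamma$ and $\Gal(M/k)$
with $H_8$.

Let $d_j$ be the discriminant of the quadratic field fixed by $\ker\eps_j$.
By (a), a nontrivial inertia group is generated by one of the $\pm a_j$, and
then the prime below it divides this $d_j$ and neither of the other two.
Thus the $d_j$ are pairwise coprime. Also $k=\Q(\sqrt{d_1d_2d_3}\,)$ by (a),
whence $d=d_1d_2d_3$.

If $p\mid d_1$, a decomposition group above $p$ normalises its inertia
group, which is $\la a_1\ra$ or $\la -a_1\ra$. It therefore centralises
$a_1$ and lies in $\ker\eps_2\eps_3$ by (b). This says that $p$ splits in
$\Q(\sqrt{d_2d_3}\,)$. The other indices are treated alike, and we have
proved

\begin{prop}\label{P1}
If $k$ has an unramified $H_8$-extension $M$ that is normal over $\Q$, then
$\Gal(M/\Q)\simeq\Gamma$ and $d$ has an $H_8$-factorization.
\end{prop}

\begin{rem}\label{R}
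In an $H_8$-factorization the number $n$ of negative factors is at most $1$,
because (\ref{H8}) and (\ref{QR}) give
$$1=\prod_i\leg{d/d_i}{|d_i|}
   =\prod_{i<j}\leg{d_i}{|d_j|}\leg{d_j}{|d_i|}=(-1)^{n(n-1)/2}.$$
\end{rem}

The converse of Proposition \ref{P1} holds in the following explicit form.

\begin{prop}\label{P2}
Let $d=d_1d_2d_3$ be an $H_8$-factorization, and put
$K=\Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3}\,)$. There are $x,y\in\Q^3$ with
\begin{equation}\label{xy}
 \sum d_ix_i^2=\sum d_iy_i^2=1,\qquad \sum d_ix_iy_i=0 .
\end{equation}
For any such pair let
$$\mu=1+x_1\sqrt{d_1}+y_2\sqrt{d_2}+(x_1y_2-x_2y_1)\sqrt{d_1}\sqrt{d_2}.$$
Then for every $t\in\Q^\times$ the field $M_t=K(\sqrt{t\mu}\,)$ is an
$H_8$-extension of $k$, normal over $\Q$ with group $\Gamma$. For a suitable
$t$ it is unramified over $k$.
\end{prop}

\subsection*{Existence of $x$ and $y$}

The odd part of $d_i$ is squarefree and its $2$-part divides $8$. So by
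(\ref{H8}) there are integers $s_i$ with $s_i^2\equiv d/d_i \bmod d_i$. Put
\begin{align*}
 \Lambda&=\{(u_0,u_1,u_2,u_3)\in\Z^4:\
      u_0\equiv s_iu_i \bmod d_i \text{ for } i=1,2,3\},\\
 B(u,v)&=\frac{u_1v_1}{d_1}+\frac{u_2v_2}{d_2}+\frac{u_3v_3}{d_3}
         -\frac{u_0v_0}{d}.
\end{align*}
For $u,v\in\Lambda$ and each $i$, the integer $dB(u,v)$ is congruent to
$(d/d_i-s_i^2)u_iv_i\equiv0$ modulo $d_i$. Hence $B$ is $\Z$-valued on
$\Lambda$. By the Chinese remainder theorem $\Lambda$ has index $|d|$ in
$\Z^4$, so the determinant of $B$ on $\Lambda$ is $d^2\cdot(-1/d^2)=-1$.
By Remark \ref{R}, exactly one of $d_1,d_2,d_3,-d$ is negative. Lemma
\ref{L2} now gives
$$[d_1,d_2,d_3,-d]\sim B\sim[1,1,1,-1]\sim[1,1,d,-d].$$
Witt's cancellation theorem allows us to remove the common summand $[-d]$.
Thus $[d_1,d_2,d_3]\sim[1,1,d]$, and in particular $[d_1,d_2,d_3]$ has two
orthonormal vectors $x,y$. This is (\ref{xy}).

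\subsection*{The Galois Group}

Let $\HH\simeq M_2(\Qb)$ be Hamilton's quaternion algebra over $\Qb$, with
basis $1,e_1,e_2,e_3$. The group $G$ acts on the coefficients. We let
$\Gamma$ act on $\HH$ as well, $H_8$ by left multiplication and $\rho$ by
right multiplication with $e_3$; thus $a_j\cdot z=e_jze_3$. The two actions
commute.

By (\ref{xy}), the quaternions
$$X=\sum x_i\sqrt{d_i}\,e_i,\qquad Y=\sum y_i\sqrt{d_i}\,e_i$$
satisfy $X^2=Y^2=-1$ and $XY=-YX$. So $e_1\mapsto X$, $e_2\mapsto Y$ defines
an automorphism of $\HH$. Automorphisms of a matrix algebra are inner, so
there is a $q\in\HH$ of norm $1$, unique up to sign, with
$$qe_1q^{-1}=X,\qquad qe_2q^{-1}=Y.$$
Hence $q^g=\pm q$ if $g\in G$ fixes $K$. If $g$ changes the sign of
$\sqrt{d_j}$ and fixes the other two roots, then $X^g=-e_jXe_j^{-1}$ and
$Y^g=-e_jYe_j^{-1}$. The quaternion $e_jqe_3$ has norm $1$ and conjugates
$e_1,e_2$ into these same two elements, so $q^g=\pm a_j\cdot q$.

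Elements of these two kinds generate $G$. Therefore every $g\in G$ satisfies
$$q^g=\varphi(g)\cdot q \qquad\text{for some } \varphi(g)\in\Gamma
  \text{ with } \eps_j(\varphi(g))=\chi_{d_j}(g)\quad(j=1,2,3).$$
The conditions on the right determine $\varphi(g)$ up to sign, and the one
on the left fixes the sign. From
$q^{gh}=\varphi(g)\cdot q^h=\varphi(g)\varphi(h)\cdot q$ we see that
$\varphi:G\to\Gamma$ is a homomorphism. It is continuous because $q$ has
algebraic coefficients.

For $t\in\Q^\times$, the twist $\varphi_t=\chi_t\varphi$ is again a
homomorphism with $\eps_j\circ\varphi_t=\chi_{d_j}$. Since $[K:\Q]=8$, its
image contains $a_j$ or $-a_j$ for each $j$. It then contains their
commutator $-1$, and so is all of $\Gamma$. Thus the fixed field of
$\ker\varphi_t$ is normal over $\Q$ with group $\Gamma$, and by (a) it is an
$H_8$-extension of $k$.

To identify this field, let $q_0$ be the scalar part of $q$. Conjugation by
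$q$ has trace $4q_0^2-1$ on the span of $e_1,e_2,e_3$. It maps this basis to
$X,Y,XY$, so the trace is also $\mu-1$. Hence $\mu=4q_0^2$, and $\mu\ne0$
because $1,\sqrt{d_1},\sqrt{d_2},\sqrt{d_1d_2}$ are linearly independent
over $\Q$. An element $g$ fixing $K$ multiplies $q_0\sqrt t$ by
$\varphi_t(g)=\pm1$, so the field in question is $M_t$.

\subsection*{Ramification}

Let $p$ be any prime. There is an $i$ with $\big(\frac{d/d_i}{p}\big)=+1$.
For $p\mid d$ this is (\ref{H8}), and for $p\nmid d$ it holds because two of
the three signs $(d_j/p)$ agree. Say $i=1$. On $Z_p$ the characters
$\chi_{d_2}$ and $\chi_{d_3}$ are then equal and unramified. By (b),
$\varphi$ maps $Z_p$ into $\la a_1\ra\times\la e_1\ra$, and its second
component $\psi:Z_p\to\la e_1\ra$ satisfies $\psi^2=\chi_{d_2}$.

Let $\psi_0:Z_p\to\la e_1\ra$ be the unramified homomorphism that agrees
with $\psi$ on one chosen Frobenius element. Since $\psi^2$ is unramified,
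$\psi^2=\psi_0^2$, so $\psi\psi_0^{-1}$ has values in $\{\pm1\}$. By $(*)$
we have $\psi=\chi_{t_p}$ on $T_p$ for some $\chi_{t_p}$ unramified outside
$p$. For all but finitely many $p$ the group $\varphi(T_p)$ is trivial, and
then we take $t_p=1$.

Now put $t=\prod_p t_p$. On $T_p$ we have $\chi_t=\chi_{t_p}=\psi$, so that
$\varphi_t(T_p)\subseteq\la a_i\ra$. Every inertia group of $M_t/\Q$
therefore meets the normal subgroup $H_8=\Gal(M_t/k)$ trivially, which means
that $M_t/k$ is unramified. Proposition \ref{P2} is proved. \qed

\medskip

As an illustration, take $d=-120$ with $(d_1,d_2,d_3)=(5,8,-3)$. The vectors
$x=(1,1,2)$ and $y=(2,1,3)$ solve (\ref{xy}) and give
$\mu=1+\sqrt5+2\sqrt2-2\sqrt{10}$. The identity
$$-\mu\,(2\sqrt2+\sqrt5\,)(2+\sqrt5\,)
   =\Big(1+\sqrt5+\frac{\sqrt2-\sqrt{10}}{2}\Big)^2$$
shows that $M_{-1}$ is the unramified extension listed in
\cite[Table 2]{Lem}.

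Propositions \ref{P1} and \ref{P2}, together with Remark \ref{R}, give
Lemmermeyer's theorem:

\begin{theorem}\label{T}
A quadratic number field $k$ of discriminant $d$ has an unramified
$H_8$-extension $M$ that is normal over $\Q$ if and only if $d=d_1d_2d_3$
for three pairwise coprime discriminants satisfying
$$\leg{d_2d_3}{p_1}=\leg{d_3d_1}{p_2}=\leg{d_1d_2}{p_3}=+1$$
for all primes $p_i\mid d_i$. In that case at most one $d_i$ is negative,
and every such $M$ has $\Gal(M/\Q)\simeq D_4\curlyvee C_4$.
\end{theorem}

\end{document}
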